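# The stopping time of the inflaton and the value of its relic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proposed that dry friction can halt the inflaton inside a "stagnant zone", where its remaining potential acts as the cosmological constant. That proposal bounds the relic but does not determine it. We determine it for a weak constant friction $f$, any smooth single-well potential with a nondegenerate minimum, and any nontrivial initial data. The rest position is a triangle wave in a phase $c_1f^{-1/2}+c_2f^{-1/6}+c_0$, with an error that is a fraction $O(f^{1/6})$ of the width of the zone. The same phase gives the stopping time. It follows that
$$\rho_\Lambda\simeq C\,\xi^2\,\frac{\rho(t_r)^2}{m^2M^2},\qquad 13.1<C<14,$$
where $\rho(t_r)$ is the radiation density at the stop, $m$ the inflaton mass, $M$ the reduced Planck mass and $\xi\in[-1,1]$ the position in the zone. If $f$ is uncertain, $\xi$ is asymptotically uniform. For $m=3\times10^{13}$ GeV, the observed dark energy corresponds to reheating at about $43\,|\xi|^{-1/4}$ GeV. We also treat unequal static and kinetic friction and a weak viscous term, and we find the exact threshold beyond which a quadratic inflaton can move forever.

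## 1 Introduction

The discovery of accelerating expansion [1] gave Einstein's cosmological term a measured density, $\rho_\Lambda\approx2.5\times10^{-47}\,\mathrm{GeV}^4$. This is far below the vacuum energies of particle physics [2], and far below the energy that drove inflation. Could the present term be what inflation left behind?

Chen [3] suggested a mechanism. If the creation of radiation acts on the inflaton $\phi$ as dry friction of strength $f$, the field can rest wherever $|V'(\phi)|\le f$. For $V=\frac12m^2\phi^2$ this gives
$$0\le V(\phi(t_r))\le \frac{f^2}{2m^2},\tag{1.1}$$
where $t_r$ is the stopping time. Chen noted the difficulty of finding either $t_r$ or $\phi(t_r)$, and argued that the outcome is probabilistic. A sequel [4] expresses the relic through the final particle number and a creation coefficient evaluated at $t_r$. Three questions remain. Does the field stop? When and where does it stop? What is the probability law?

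Related work answers parts of these questions in other settings. Finite-time stopping of mechanical oscillators with dry friction is proved in [5], and convergence to the edge of the sticking set is studied in [6]. These systems have no Hubble rate. Oscillating cosmological fields have been treated rigorously by averaging, both without energy transfer [7, 8] and with smooth transfer laws [9, 10], but smooth laws have no stagnant zone. The idea that weak friction makes a rest position uniformly distributed goes back to Poincaré and Hopf; see [11]. Finally, Dimopoulos and Markkanen [12] observed that (electroweak energy density)$^2/(m^2M^2)$ is close to $\rho_\Lambda$, and obtained this combination from an inflaton–Higgs coupling. The same combination will arise here without an electroweak input.

A block on a spring shows what kind of answer to expect. Let it have unit mass, frequency $m$ and friction $f$, and release it from $x_0$. Each swing reduces the amplitude by $2f/m^2$, so the block ends at
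$$x_r=\frac{f}{m^2}\,\frac2\pi\arcsin(\sin\Theta),\qquad \Theta=\frac{\pi m^2x_0}{2f}.\tag{1.2}$$
We prove that the first formula survives in an expanding universe, and we find the phase that replaces the second. The difficulty is precision. The number of swings diverges as $f\to0$, the radiation they create changes the damping, and the rest position depends on a fraction of the last swing. We must therefore follow the phase with an absolute error that tends to zero. We use second-order averaging [13] and a composite approximation, with estimates that remain valid as the amplitude approaches the stagnant zone.

Section 2 fixes the model. Section 3 constructs the quantities that enter the phase. Section 4 states the results, and Section 5 gives conclusions. The proofs are in Appendix A. We set $c=\hbar=k_{\rm B}=1$ and $M=(8\pi G)^{-1/2}$.

## 2 The energy exchange between inflaton and radiation

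### 2.1 Models

The universe is flat, homogeneous and isotropic, with scale factor $a$ and $H=\dot a/a>0$. It contains $\phi$ and radiation of density $\rho\ge0$, so that
$$3M^2H^2=\tfrac12\dot\phi^2+V(\phi)+\rho .\tag{2.1}$$
The potential is smooth, with
$$V(0)=0,\qquad V''(0)=m^2>0,\qquad \phi V'(\phi)>0\quad(\phi\ne0).\tag{2.2}$$
This includes the quadratic and Starobinsky potentials. At the initial time $t_i$ we assume $(\phi,\dot\phi)\neq(0,0)$.

### 2.2 Postulates and field equations

**Postulate A.** While $\dot\phi\neq0$,
$$\ddot\phi+(3H+\Upsilon)\dot\phi+V'(\phi)=-f\,\mathrm{sgn}\,\dot\phi ,\tag{2.3}$$
with constants $f>0$ and $\Upsilon\ge0$. Here $\Upsilon$ is the viscous coefficient familiar from warm inflation [14].

**Postulate B.** When $\dot\phi=0$, the field stays at rest if $|V'(\phi)|\le\kappa f$, where $\kappa\ge1$ is constant. Otherwise it sets off in the direction of $-V'$.

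The Type II universe of [3], with constant friction, is the case $\kappa=1$, $\Upsilon=0$. The dissipated energy goes into radiation:
$$\dot\rho+4H\rho=\Upsilon\dot\phi^2+f|\dot\phi|,\qquad M^2\dot H=-\tfrac12\dot\phi^2-\tfrac23\rho .\tag{2.4}$$
We call a zero of $\dot\phi$ a *turning point*, and an interval of motion in one direction a *swing*. We shall use the parameters
$$\epsilon=\frac{f}{m^2M},\qquad \nu=\frac1\sigma=\Big(\frac{\pi\sqrt6}{2\epsilon}\Big)^{1/2},\qquad \gamma=\frac{\nu\Upsilon}{m}.\tag{2.5}$$

## 3 Theory of weak friction

In this section $m=M=1$.

### 3.1 Slow variables and a single swing

By (2.2), $q=\mathrm{sgn}(\phi)\sqrt{2V}$ is a smooth coordinate, and $k(q)=dq/d\phi$ satisfies $k(0)=1$. Put
$$q=A\cos\theta,\quad \dot\phi=-A\sin\theta,\quad L=\frac1H,\quad S=\frac{AL^2}{\sqrt6},\quad s=\frac SL .$$
Then $s^2\in[0,1]$ is the inflaton's share of the energy. Define also
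$$\delta=\frac1S,\qquad \omega=\frac{\epsilon L^2}{\sqrt6}=\frac\pi2\sigma^2L^2,\qquad \zeta=\Upsilon S .$$
These definitions give $A=\sqrt6s^2\delta$, $H=s\delta$, $\Upsilon=\zeta\delta$ and $\epsilon/A=\omega\delta$. During a swing, (2.3) gives $\dot A=-(3H+\Upsilon)A\sin^2\theta-\epsilon|\sin\theta|$. The field equations become, exactly,
$$\begin{aligned}
\dot L&=2-2s^2+3s^2\sin^2\theta,\\
\dot S&=4s(1-s^2)+(6s^3-3s-\zeta)\sin^2\theta-\omega|\sin\theta|,\\
\dot\theta&=k(\sqrt6s^2\delta\cos\theta)-\delta\cos\theta\,\big[(3s+\zeta)\sin\theta+\omega\,\mathrm{sgn}(\sin\theta)\big].
\end{aligned}\tag{3.1}$$
Averaging the first two equations over $\theta$ gives a vector field for $Y=(L,S)$:
$$\mathcal F(Y)=F(Y)-\big(0,\ \tfrac12\gamma\sigma S+\sigma^2L^2\big),\qquad F=\big(2-\tfrac12s^2,\ \tfrac52s-s^3\big).\tag{3.2}$$
Let $\Phi$ be its time-$\pi$ flow. Let $Y_n$ be the value of $Y$ at the turning point $\theta=n\pi$, so that even $n$ corresponds to $\phi>0$.

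**Lemma 1.** *Suppose that at turning point $n$ the values of $\omega$ and $\zeta$ lie in a fixed bounded set and $\delta$ is sufficiently small. Then the next swing lasts $\pi+O(\delta^2)$, and*
$$Y_{n+1}=\Phi(Y_n)+E_n,\qquad E_n=\delta^2\,\mathcal E_\pm(\delta,s,\omega,\zeta).\tag{3.3}$$
*The arguments are evaluated at turning point $n$, and the sign is $(-1)^n$. The functions $\mathcal E_\pm$ depend only on $V$ and are smooth, including at $\delta=0$ and $s=0,1$.*

### 3.2 The frictionless solution

A superscript $0$ denotes the solution with the same initial data and $f=\Upsilon=0$. Put $u_0=(\frac32,\frac32)$ and $v_0=(2,1)$.

**Lemma 2.** *The frictionless field oscillates forever. There are constants $r\ge0$ and $\theta_0$ such that, with $\vartheta_n=n\pi-\theta_0$,*
$$Y^0_n=\vartheta_nu_0+r\,\vartheta_n^{1/3}v_0+O(n^{-1/3}).\tag{3.4}$$
*If $\rho(t_i)=0$, then $r=0$.*

The constant $r$ measures the radiation present initially, and $\theta_0$ is the asymptotic phase. For the frictionless asymptotics see also [7, 8].

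### 3.3 The limiting solution

Rescaling $Y$ and time by $\nu$ turns (3.2) into
$$\frac{dy}{d\tau}=F(y)-\big(0,\ \tfrac12\gamma y_2+y_1^2\big).\tag{3.5}$$

**Lemma 3.** *For each $\gamma\geq0$, equation (3.5) has a unique solution $y=\tau u(\tau)$ with $u$ analytic at $0$ and $u(0)=u_0$. The equation linearized about it has a unique solution $\tau^{1/3}v(\tau)$ with $v$ analytic at $0$ and $v(0)=v_0$. The component $y_2$ has a first positive zero $\tau_1$, which is simple. Set*
$$w=y_1(\tau_1)^2,\qquad \tau_2=\tau_1^{1/3}v_2(\tau_1)/w .\tag{3.6}$$
*Then $\tau_1,\tau_2,w$ are analytic in $\gamma$, with $0<w\le33/8$ and $\tau_1\le\frac23\sqrt w$. For $\gamma=0$,*
$$4\le w\le\tfrac{33}{8},\qquad 1.16<\tau_1<1.19 .\tag{3.7}$$

The numbers $\tau_1,\tau_2,w$ depend on neither the potential nor the initial data.

## 4 The stopping time and the relic of inflaton potential

### 4.1 Two types of ending

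The first result holds for friction of any strength.

**Theorem 1.** *The solution exists for all $t\ge t_i$, is unique, and has finitely many swings. Moreover $\phi\to\phi_\infty$, $\dot\phi\to0$, $\rho\to0$ and $H^2\to H_\infty^2=V(\phi_\infty)/3M^2$. One of the following holds.*

1. *The field stops in finite time, with $|V'(\phi_\infty)|\le\kappa f$.*
2. *The last swing never ends, $|V'(\phi_\infty)|=f$, and $(3H_\infty+\Upsilon)^2\ge4V''(\phi_\infty)$.*

*For $V=\frac12m^2\phi^2$, every solution stops in finite time if and only if*
$$\Upsilon+\sqrt{\tfrac32}\,\frac{f}{mM}<2m .\tag{4.1}$$
*If (4.1) fails, every solution released from rest outside the stagnant zone is of the second type, and its relic is exactly $f^2/2m^2$.*

For $\Upsilon=0$ the threshold is $f=\sqrt{8/3}\,m^2M$.

### 4.2 The rest position

For small $f$, we label the turning points by continuity from the frictionless solution. Define
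$$\Theta=\tau_1(\gamma)\,\nu+\tau_2(\gamma)\,r\,\nu^{1/3}+\theta_0 .\tag{4.2}$$
Our main result is the following.

**Theorem 2.** *Fix $V$, $\kappa$, the initial data and $\gamma_{\max}$, and let $0\le\gamma\le\gamma_{\max}$. For all sufficiently small $\epsilon$, the field stops at a finite time $t_r$, at a turning point with label $n_r$. Write $\phi(t_r)=(-1)^{n_r}\xi f/m^2$. Then, uniformly in $\gamma$,*
$$\xi=\frac2\pi(\Theta-\pi n_r)+O(\epsilon^{1/6}),\qquad \kappa-2-O(\epsilon^{1/6})\le\xi\le\kappa+O(\epsilon),\tag{4.3}$$
$$m(t_r-t_i)=\Theta+O(1),\qquad \rho(t_r)=\frac{\sqrt6}{\pi w}\,fM\,\big(1+O(\epsilon^{1/3})\big).\tag{4.4}$$
*In particular, for $\kappa=1$,*
$$\phi(t_r)=\frac f{m^2}\Big[\frac2\pi\arcsin(\sin\Theta)+O(\epsilon^{1/6})\Big].\tag{4.5}$$

The two conditions in (4.3) determine $n_r$, except when $\Theta$ is within $O(\epsilon^{1/6})$ of a value at which $n_r$ changes. For $\kappa=1$ the two possible choices give the same position up to the stated error, so (4.5) has no exceptions. Apart from $m$, the potential and the whole inflationary history enter only through $r$ and $\theta_0$.

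### 4.3 The relic and the reheating temperature

By (2.2), the relic is
$$\rho_\Lambda=V(\phi(t_r))=\xi^2\frac{f^2}{2m^2}\,\big(1+O(\epsilon)\big).\tag{4.6}$$
Eliminating $f$ between (4.4) and (4.6), and using Lemma 3, gives a relation in which the friction strength does not appear.

**Corollary 1.** *Under the assumptions of Theorem 2,*
$$\rho_\Lambda=\frac{\pi^2w^2}{12}\,\xi^2\,\frac{\rho(t_r)^2}{m^2M^2}\,\big(1+O(\epsilon^{1/3})\big).\tag{4.7}$$
*For $\Upsilon=0$ the coefficient $\pi^2w^2/12$ lies between $13.1$ and $14$. For all $\gamma\in[0,\gamma_{\max}]$ and sufficiently small $\epsilon$,*
$$\rho_\Lambda\le14\,\kappa^2\,\frac{\rho(t_r)^2}{m^2M^2}.\tag{4.8}$$

**Example.** Take $\kappa=1$, $\Upsilon=0$, $m=3\times10^{13}$ GeV, $M=2.435\times10^{18}$ GeV and the observed $\rho_\Lambda$. Then $\epsilon\approx10^{-55}/|\xi|$, and the leading term of (4.7) gives $\rho(t_r)\approx1.0\times10^8\,|\xi|^{-1}\,\mathrm{GeV}^4$. At $t_r$ radiation carries all the energy except the relic. If it is thermal, with $g_*\approx90$ degrees of freedom, its temperature is
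$$T(t_r)\approx43\,|\xi|^{-1/4}\ \mathrm{GeV}.\tag{4.9}$$
For $0.01\le|\xi|\le1$ this lies between about $43$ and $140$ GeV. By (4.8), roughly $42$ GeV remains a lower bound when the weak viscous term is included.

### 4.4 The probability law

The relic is a deterministic function of $f$, but it oscillates rapidly. Any continuous uncertainty in $f$ therefore produces the same law.

**Corollary 2.** *Let $f=f_0X$, where $X>0$ is a random variable with a density. Let $\Upsilon=c\sqrt{f_0/M}$ with $c\ge0$ fixed. As $f_0\to0$, the variable $\xi$ converges in distribution to the uniform law on $[\kappa-2,\kappa]$ and becomes independent of $X$. In particular, for $\kappa=1$,*
$$\mathrm{Prob}\Big(\rho_\Lambda\le\lambda\,\frac{f^2}{2m^2}\Big)\longrightarrow\sqrt\lambda,\qquad 0\le\lambda\le1 .\tag{4.10}$$

The randomness here is in $f$. It differs from the quantum fluctuation of the creation rate invoked in [3].

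**Example.** For $\kappa=1$, the limiting mean of the relic is one third of the upper bound in (1.1). A relic below one hundredth of that bound has limiting probability $1/10$. For $\kappa>2$ no probability is needed to exclude a vanishing relic: (4.3) and (4.6) give $\rho_\Lambda\ge[(\kappa-2)^2-o(1)]f^2/2m^2>0$.

## 5 Conclusions

For weak constant friction, the interval (1.1) is replaced by the value (4.5), the stopping time (4.4) and the law (4.10). The mechanism also acquires a consequence that does not involve $f$. Equation (4.7) ties dark energy to the radiation density at the end of reheating. For an inflaton mass of order $10^{13}$ GeV and a typical rest position, that density is of electroweak size.

These results concern the homogeneous background, and they take the friction law and the normalization $V(0)=0$ as given. They do not derive dry friction from a quantum field theory or explain why $f$ is small. Theorem 1 allows any viscous coefficient, whereas Theorem 2 requires $\Upsilon=O(\sqrt{f/M})$. Stronger viscosity and inhomogeneous perturbations are not treated.

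## Appendix A: Proofs

We set $m=M=1$ except in Proof 4. The letters $c$ and $C$ denote positive constants independent of $\epsilon$, $\gamma$ and $n$.

### PROOF 1 (Lemma 1)

Let $\delta,s,\omega,\zeta$ denote the values at turning point $n$. Since $|V'|/\epsilon=k/(\omega\delta)>\kappa$ for small $\delta$, the field does not stick. In the frictionless case this is immediate.

Shift $\theta$ to $[0,\pi]$ and put $\eta=Y-Y_n$. During the swing, the current values of the four parameters are
$$\frac{\delta}{1+\delta\eta_2},\qquad s\,\frac{1+\delta\eta_2}{1+s\delta\eta_1},\qquad \omega(1+s\delta\eta_1)^2,\qquad \zeta(1+\delta\eta_2).$$
Hence (3.1) gives an equation for $d\eta/d\theta$ that is smooth in $(\theta,\eta,\delta,s,\omega,\zeta)$ for bounded $\eta$ and small $\delta$. Its expansion is
$$\frac{d\eta}{d\theta}=g(\theta)+\delta\big[N(\theta)\eta+j(\theta)g(\theta)\big]+O(\delta^2),\qquad \frac{dt}{d\theta}=1+\delta j(\theta)+O(\delta^2),$$
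where
$$j(\theta)=\cos\theta\,\big[\omega+(3s+\zeta)\sin\theta\mp\sqrt6\,k'(0)s^2\big].$$
The vector $g$ and the matrix $N$ depend on $\theta$ only through $\sin\theta$. They are therefore even under $\theta\mapsto\pi-\theta$, while $j$ is odd. Thus $\int_0^\pi j=0$, which gives the duration of the swing, and $\int_0^\pi jg=0$.

Let bars denote averages over $[0,\pi]$. The zeroth-order solution $\eta^{(0)}(\theta)=\int_0^\theta g$ satisfies $\eta^{(0)}(\theta)+\eta^{(0)}(\pi-\theta)=\pi\bar g$. Consequently
$$\eta(\pi)=\pi\bar g+\delta\int_0^\pi N\eta^{(0)}d\theta+O(\delta^2)=\pi\bar g+\frac{\pi^2}2\delta\,\bar N\bar g+O(\delta^2).$$
In the same variables the averaged equation is $\eta'=\bar g+\delta\bar N\eta+O(\delta^2)$. Its solution at time $\pi$ has the same two leading terms. The difference is a smooth function of the parameters that vanishes, together with its first $\delta$-derivative, at $\delta=0$. Taylor's formula gives (3.3). ∎

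### PROOF 2 (Lemma 2)

We drop the superscript $0$. By (2.4), $H$ decreases to a limit $H_\infty\ge0$, and $\dot\phi$ is bounded.

Suppose $H_\infty>0$. Every turning point is a local maximum of $|\phi|$. So $|\phi|$ can begin to grow only at $t_i$ or at $\phi=0$. While it grows, $|\dot\phi|$ decays at a rate of at least $3H_\infty$. The orbit is therefore bounded. By LaSalle's principle, its limit set has $\dot\phi=\rho=V'=0$, and hence $H=0$. This is a contradiction, so $H\to0$ and $\phi\to0$.

Now $\dot\theta=1+O(H)$, so the field oscillates forever. Also $2\sin^2\theta\le\dot L\le3$, so $L\asymp t$. We have
$$\frac{d}{dt}\ln(A^2a^3)=3H\cos2\theta=\frac32\frac d{dt}(H\sin2\theta)+O(H^2).$$
Thus $A^2a^3$ has a positive limit. Since $\rho a^4$ is constant, $H^2\asymp a^{-3}$, and so $a\asymp t^{2/3}$. It follows that $x:=1-s=O(1/a)=O(n^{-2/3})$ at turning point $n$, and that $\delta\asymp1/n$.

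Put $J=L-S=Lx$. Then $F_1=\frac32+x+O(x^2)$ and $F_1-F_2=\frac12x+O(x^2)$. Along the flow of $F$ we have $x'=O(x/L)$. Lemma 1 gives
$$L_{n+1}-L_n=\frac{3\pi}2+\frac{\pi J_n}{L_n}+O(n^{-4/3}),\qquad J_{n+1}-J_n=\frac{\pi J_n}{2L_n}+O(n^{-4/3}).$$
The first relation yields $L_n=\frac32\pi n+O(n^{1/3})$. The second then becomes $J_{n+1}=(1+\frac1{3n})J_n+O(n^{-4/3})$. The increments of $J_nn^{-1/3}$ are therefore $O(n^{-5/3})$, so
$$J_n=r(\pi n)^{1/3}+O(n^{-1/3})$$
for some $r\ge0$. Substituting this in the first relation and summing gives
$$L_n=\tfrac32(\pi n-\theta_0)+2r(\pi n)^{1/3}+O(n^{-1/3})$$
for some $\theta_0$. These two formulas are equivalent to (3.4). If $\rho(t_i)=0$, then $J\equiv0$ and $r=0$. ∎

### PROOF 3 (Lemma 3)

Define
$$G(\tau,u)=F(u)-\big(0,\ \tfrac12\gamma\tau u_2+\tau^2u_1^2\big),\qquad B=DF(u_0)=\frac13\begin{pmatrix}2&-2\\1&-1\end{pmatrix}.$$
Then $F(u_0)=u_0$, $Bu_0=0$ and $Bv_0=\frac13v_0$. From now on we use the maximum norm in the basis $(u_0,v_0)$, so that $\|B\|=\frac13$. The required equations are
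$$u+\tau u'=G(\tau,u),\qquad \tfrac13v+\tau v'=D_uG(\tau,u)\,v .\tag{A.1}$$

Write $u=u_0+\hat u$ and $K(\tau,\hat u)=G(\tau,u)-u_0-B\hat u=O(|\tau|+|\hat u|^2)$. The first equation becomes
$$\hat u(\tau)=\int_0^1p^{-B}K\big(p\tau,\hat u(p\tau)\big)\,dp .$$
Since $\|p^{-B}\|\le p^{-1/3}$, this is a contraction on small holomorphic functions on a small disc, locally uniformly in $\gamma$. This gives $u$, analytic in $(\tau,\gamma)$. The second equation has a regular singular point at $0$, and none of $\frac43,\frac73,\dots$ is an eigenvalue of $B$. The Frobenius series therefore gives $v$, also analytic in $(\tau,\gamma)$.

Put $\ell=y_1$, $s=y_2/y_1$ and $x=1-s$. Equation (3.5) reads
$$\ell'=2-\frac{s^2}2,\qquad s'=\frac{s(1-s^2)}{2\ell}-\frac{\gamma s}2-\ell .\tag{A.2}$$
Expansion at $\tau=0$ gives $x\sim\frac3{10}\gamma\tau$ if $\gamma>0$, and $x\sim\frac9{16}\tau^2$ if $\gamma=0$. Since $s'<0$ at $s=1$, the solution stays in $s<1$. While $s\ge0$ we have $\frac32\le\ell'\le2$, and $s'\le-\frac12$ once $\ell\ge1$. So $s$ reaches zero at a finite time $\tau_1\le\frac23\sqrt w$. There $y_2'=-w<0$, and the implicit function theorem gives analyticity in $\gamma$.

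The ratio $U=\ell^2/x$ satisfies
$$\ell\,\frac{U'}U=4-U+\frac{s(1-s)}2-\frac{\gamma\ell s}{2x}.$$
Its initial limit is $4$ if $\gamma=0$, and $0$ if $\gamma>0$. Since $0\le s(1-s)/2\le\frac18$, we obtain $U\le\frac{33}8$ in all cases, and $U\ge4$ when $\gamma=0$. At $\tau_1$ we have $U=w$.

Finally, let $\gamma=0$. Insert $\frac8{33}\ell^2\le x\le\frac14\ell^2$ into $\tau_1=\int_0^{\sqrt w}d\ell/(2-\frac12s^2)$. This gives $2I\le\tau_1\le\sqrt{33/8}\,I$, where
$$I=\int_0^1\frac{dp}{2-\frac12(1-p^2)^2}=\frac\pi8+\frac{\operatorname{artanh}(1/\sqrt3)}{2\sqrt3}=0.5827\ldots$$
This proves (3.7). ∎

### PROOF 4 (Theorem 1)

Each swing solves a smooth differential equation, and Postulate B determines the continuation uniquely. By (2.4), $\rho\ge0$ and $-3H^2\le\dot H\le0$. Hence $H$ stays positive and bounded, and $\dot\phi$ stays bounded. Since
$$\frac d{dt}\big(\tfrac12\dot\phi^2+V\big)\le-f|\dot\phi| ,$$
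the total distance travelled is finite.

At the end of a swing with $\dot\phi<0$ we have $\ddot\phi\ge0$, so $V'\le f$. A further swing therefore requires $V'<-\kappa f$. The opposite direction is symmetric. Thus every swing except possibly the first and last crosses the fixed interval around $0$ on which $|V'|<f$. There are consequently finitely many swings, the solution is global, and $\phi$ converges.

If the field stops, then $\rho\propto a^{-4}$ afterwards, and the stated limits follow. Otherwise suppose, by symmetry, that $\dot\phi<0$ from some time on. As $\dot\phi$ is integrable and $\ddot\phi$ is bounded, $\dot\phi\to0$. Then (2.3) forces $V'(\phi_\infty)=f$. Hence $H$ is bounded below by a positive constant, and (2.4) gives $\rho\to0$.

In this case $z=\phi-\phi_\infty$ is positive and satisfies
$$\ddot z+\beta(t)\dot z+\mu(t)z=0,\qquad \beta\to3H_\infty+\Upsilon,\quad \mu\to V''(\phi_\infty).$$
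The ratio $P=\dot z/z$ obeys $\dot P=-(P+\beta/2)^2-(\mu-\beta^2/4)$. If the limit of $\mu-\beta^2/4$ were positive, $P$ would diverge in finite time, contradicting $z>0$. This proves the alternative.

For the quadratic potential, the second type has $3H_\infty=\sqrt{3/2}\,f/(mM)$, so (4.1) excludes it. Conversely, suppose (4.1) fails. Release the field from rest at $\phi>\kappa f/m^2$, and put $z=\phi-f/m^2$. While $z>0$, equation (2.1) gives $\beta=3H+\Upsilon\ge2m$, and $\dot z$ cannot return to zero. Moreover,
$$\frac d{dt}(\dot z+mz)=-m(\dot z+mz)-(\beta-2m)\dot z\ge-m(\dot z+mz).$$
Hence $\dot z+mz>0$, so $z$ remains positive and the swing never ends. ∎

### PROOF 5 (Theorem 2)

Let $n_0$ be a large fixed integer, and put $\vartheta_*=\Theta-\theta_0$. Let $n_1$ be the last index with $\vartheta_{n_1}\le\vartheta_*-\nu^{1/3}$. We follow the motion to $n_0$, then to $n_1$, and then to the stop. Note that $\epsilon\asymp\sigma^2$ and $\Upsilon=O(\sigma)$.

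**Step 1: the initial stage.** By (2.1) and (2.4), $\dot H=-2H^2-\frac16\dot\phi^2+\frac23V$. Thus $(\phi,\dot\phi,H)$ satisfies the smooth frictionless system up to a term bounded by $\kappa\epsilon+\Upsilon|\dot\phi|=O(\sigma)$. Turning point $n_0$ of the frictionless solution is a simple zero of $\dot\phi$. Gronwall's inequality on a fixed time interval gives
$$Y_{n_0}-Y^0_{n_0}=O(\sigma).\tag{A.3}$$

**Step 2: a composite approximation.** On $[\vartheta_n,\vartheta_{n+1})$, let $Y(\vartheta)$ be the flow of $\mathcal F$ starting from $Y_n$. Let $Y^0(\vartheta)$ be the flow of $F$ starting from $Y_n^0$. At $\vartheta_{n+1}$ these functions jump by $E_n$ and $E^0_n$ respectively. Put $\tau=\sigma\vartheta$ and $h=r\vartheta^{-2/3}$, and define
$$\begin{aligned}
d(\vartheta)&=Y^0(\vartheta)-\vartheta u_0-r\vartheta^{1/3}v_0,\\
Z(\vartheta)&=\vartheta u(\tau)+r\vartheta^{1/3}v(\tau)+d(\vartheta),\\
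\Delta&=Y-Z .
\end{aligned}$$
Only $\tau\le\tau_1+o(1)$ will occur. On this range $u$ and $v$ are smooth and $u_1$ is bounded below, uniformly in $\gamma$.

Introduce the remainder
$$R(\tau,h,p)=G(\tau,u+hv+p)-G(\tau,u)-h\,D_uG(\tau,u)v ,$$
with $u$ and $v$ evaluated at $\tau$. Both $R$ and $\partial_\tau R$ are $O(h^2+|p|)$. Between jumps, $d'=R(0,h,d/\vartheta)$. Together with Lemma 2, this gives $d=O(\vartheta^{-1/3})$ for all $\vartheta\geq\vartheta_{n_0}$.

By homogeneity, $\mathcal F(\vartheta p)=G(\sigma\vartheta,p)$. Using (A.1), we find that between jumps
$$\Delta'=\mathcal F(Z+\Delta)-\mathcal F(Z)+R(\tau,h,d/\vartheta)-R(0,h,d/\vartheta).$$
The difference of the last two terms is $O(\tau\vartheta^{-4/3})=O(\sigma\vartheta^{-1/3})$.

Assume provisionally that $|\Delta|\le1$. On the segment joining $Z$ and $Y$ we have $D\mathcal F=\vartheta^{-1}[B+O(\tau+\vartheta^{-2/3})]$. Therefore
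$$|\Delta'|\le\Big(\frac1{3\vartheta}+C\vartheta^{-5/3}+C\sigma\Big)|\Delta|+C\sigma\vartheta^{-1/3}.\tag{A.4}$$

**Step 3: the jumps.** The jump of $\Delta$ is $E_n-E_n^0$. The parameters $\omega$ and $\zeta$ are bounded throughout. We distinguish two ranges.

For $\sigma\vartheta_n\le\tau_1/2$, we have $L_n\asymp S_n\asymp n$ and $\omega+\zeta\le C\sigma n$. Hence Lemma 1 applies if $n_0$ is large. Also $|Y_n-Y_n^0|\le C\sigma n^2+|\Delta(\vartheta_n)|$. The $Y$-derivative of $\delta^2\mathcal E_\pm(\delta,s,0,0)$ is $O(n^{-3})$ in this range. First setting $\omega=\zeta=0$, and then replacing $Y_n$ by $Y^0_n$, we obtain
$$|E_n-E_n^0|\le C\sigma n^{-1}+Cn^{-3}|\Delta(\vartheta_n)| .\tag{A.5}$$

For $\sigma\vartheta_n>\tau_1/2$, consider the function $\vartheta u_2(\tau)+r\vartheta^{1/3}v_2(\tau)$. The zero $\tau_1$ is simple, so by (3.6) this function has a simple zero at $\vartheta_*+O(\nu^{-1/3})$ and is positive before it. Hence $S_n\ge c(\vartheta_*-\vartheta_n)\ge c\nu^{1/3}$ for $n\le n_1$. Lemma 1 applies again and gives
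$$|E_n-E_n^0|\le C(\vartheta_*-\vartheta_n)^{-2}.\tag{A.6}$$

**Step 4: the accumulated error.** We have $\vartheta\le C\nu$, and the terms $\vartheta^{-5/3}$ and $n^{-3}$ are summable. By (A.4) and (A.5), an error introduced at $\tilde\vartheta$ therefore grows by at most a factor $C(\vartheta/\tilde\vartheta)^{1/3}$. By (A.3), $\Delta(\vartheta_{n_0})=O(\sigma)$. Adding all contributions gives, for $\vartheta\le\vartheta_{n_1}$,
$$|\Delta(\vartheta)|\le C\sigma\vartheta^{1/3}\Big(1+\int_{\vartheta_{n_0}}^{\vartheta}\tilde\vartheta^{-2/3}d\tilde\vartheta+\sum_{n\geq n_0}n^{-4/3}\Big)+C\sum_{n_0\le n<n_1}(\vartheta_*-\vartheta_n)^{-2}\le C\nu^{-1/3}.$$
For large $\nu$ this is less than $\frac12$. Induction over the swings therefore justifies the assumption $|\Delta|\le1$, and the estimate holds up to $n_1$.

At $n_1$ we have $\tau-\tau_1=O(\nu^{-2/3})$. Taylor expansion of $Z$, using $y_2'(\tau_1)=-w$ and (3.6), gives
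$$S_{n_1}=w(\Theta-\pi n_1)+O(\nu^{-1/3}),\qquad L_{n_1}=\nu\sqrt w+O(\nu^{1/3}).\tag{A.7}$$
Let $b_n=(-1)^n\phi_n/\epsilon$, where $\phi_n$ is the position at turning point $n$. At $n_1$ we have $A/\epsilon=S/\omega$, $\omega=\frac\pi2w\,(1+O(\nu^{-2/3}))$ and $|\phi|=A(1+O(A))$. Since $\Theta-\pi n_1\asymp\nu^{1/3}$, it follows that
$$b_{n_1}=\frac2\pi(\Theta-\pi n_1)+O(\nu^{-1/3}).\tag{A.8}$$

**Step 5: the last swings.** From $n_1$ on, monotonicity of $H$ and of the inflaton energy gives $3H+\Upsilon=O(\sigma)$ and $|\phi|\le C\epsilon\nu^{1/3}$.

Suppose that the field leaves turning point $n$ with $b_n>0$. Put
$$\psi=(-1)^n\phi/\epsilon,\qquad W(\psi)=(-1)^nV'(\phi)/\epsilon .$$
Let $\psi_c=1+O(\epsilon)$ solve $W(\psi_c)=1$. During the swing, $z=\psi-\psi_c$ satisfies
$$\ddot z+O(\sigma)\,\dot z+\big(1+O(\epsilon\nu^{1/3})\big)z=0 ,$$
starting from $z=b_n-\psi_c>0$ and $\dot z=0$. In polar coordinates for $(z,\dot z)$, the angular speed is $1+O(\sigma)$, and the logarithm of the radius changes at a rate $O(\sigma)$. The swing therefore ends after a time $\pi+O(\sigma)$, at $z=-(b_n-\psi_c)(1+O(\sigma))$. Hence
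$$b_{n+1}=b_n-2+O(\nu^{-2/3}).\tag{A.9}$$

The swing ends where $W<1$, so a further swing occurs exactly when $W<-\kappa$ there. This condition is $b_{n+1}>\kappa+O(\epsilon)$, and it implies $b_{n+1}>0$. The field thus stops after $O(\nu^{1/3})$ such swings, with
$$b_{n_r}\le\kappa+O(\epsilon),\qquad b_{n_r-1}\ge\kappa-O(\epsilon).$$
Summing (A.9) and using (A.8) proves (4.3), because $\xi=b_{n_r}$ and $\nu^{-1/3}\asymp\epsilon^{1/6}$.

For $\kappa=1$ we have $|\Theta-\pi n_r|\le\frac\pi2+O(\epsilon^{1/6})$. Then $(-1)^{n_r}(\Theta-\pi n_r)=\arcsin(\sin\Theta)+O(\epsilon^{1/6})$, which proves (4.5).

The deviations of the swing durations from $\pi$ have a bounded sum, by Lemma 1 and the estimates of Steps 3 and 5. Hence $t_r-t_i=\pi n_r+O(1)=\Theta+O(1)$. Finally, $0\le\dot L\le3$, and the last stage lasts $O(\nu^{1/3})$. So (A.7) gives $L(t_r)=\nu\sqrt w+O(\nu^{1/3})$, and
$$\rho(t_r)=\frac3{L(t_r)^2}-O(\epsilon^2)=\frac{\sqrt6\,\epsilon}{\pi w}\big(1+O(\epsilon^{1/3})\big).$$
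Restoring units proves (4.4). ∎

### PROOF 6 (Corollary 2)

Put $\chi=X^{-1/2}$. Then $\nu=\nu_0\chi$ and $\gamma=\gamma_0\chi$, where $\nu_0\to\infty$ and $\gamma_0$ is fixed. Equation (4.2) becomes
$$\Theta=\nu_0\Psi(\chi)+\nu_0^{1/3}\Psi_1(\chi)+\theta_0,\qquad \Psi(\chi)=\chi\,\tau_1(\gamma_0\chi),$$
with $\Psi_1$ smooth. By Lemma 3, $\Psi$ is analytic and positive on $(0,\infty)$ and tends to $0$ as $\chi\to0$. It is therefore not constant, and the zeros of $\Psi'$ are isolated.

Let $p$ be a smooth function with compact support avoiding these zeros. For every integer $l\ne0$, one integration by parts gives $\int p\,e^{il\Theta}d\chi=O(\nu_0^{-1})$. Such functions are dense in $L^1(0,\infty)$, so the integral tends to zero for every $p\in L^1$. Take $p$ to be the density of $\chi$ times any bounded function of $\chi$. It follows that $\Theta$ modulo $2\pi$ becomes uniform and independent of $X$.

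Theorem 2 is uniform for $X$ in compact subsets of $(0,\infty)$. Outside an event of vanishing probability, it shows that $\xi$ differs by $o(1)$ from the representative of $2\Theta/\pi$ modulo $2$ in $(\kappa-2,\kappa]$. This proves the uniform law, and (4.10) follows from (4.6). ∎
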